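\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\ades}{ades}
\DeclareMathOperator{\comaj}{comaj}
\newcommand{\Z}{\mathbb{Z}}

\title{Cyclic descents and periodic lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sums of permutations with a fixed number of descents span a commutative
subalgebra of Solomon's descent algebra. Cellini found companions to this
algebra in which descents are read cyclically, and Petersen used
$P$-partitions to prove their multiplication rules for the symmetric and
hyperoctahedral groups. We give a short, self-contained proof of these rules.
A permutation is lifted to an increasing map of the integers, and each rule
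records the way a lift factors into two others. The factorization is read off
from the image of the lift. Its uniqueness gives the hyperoctahedral case by
symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The symmetric group}
Write $[n]=\{1,\ldots,n\}$, and let $\mathfrak{S}_n$ be the group of
bijections of $[n]$, with product $\sigma\tau=\sigma\circ\tau$. A
\emph{descent} of $\pi\in\mathfrak{S}_n$ is an index $i\in[n-1]$ with
$\pi(i)>\pi(i+1)$. The descents form the set $\Des(\pi)$, of size $\des(\pi)$.
Grouping permutations by $\Des$ produces Solomon's descent algebra
\cite{Sol}, and grouping them by $\des$ produces the Eulerian subalgebra of
Loday \cite{Lo}. Multiplication in the latter is governed by the
\emph{structure polynomial}
\[
\phi(x)=\sum_{\pi\in\mathfrak{S}_n}\binom{x+n-1-\des(\pi)}{n}\pi ,
\]
whose coefficients lie in $\mathbb{Q}[\mathfrak{S}_n]$.

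\begin{thm}[Gessel \cite{Ge}]\label{thm:A}
As polynomials in $x$ and $y$, $\phi(x)\phi(y)=\phi(xy)$.
\end{thm}

The \emph{cyclic descent number} $\cdes(\pi)$ is $\des(\pi)+1$ if
$\pi(n)>\pi(1)$, and $\des(\pi)$ otherwise. Its structure polynomial is
\[
\varphi(x)=\frac1n\sum_{\pi\in\mathfrak{S}_n}
\binom{x+n-1-\cdes(\pi)}{n-1}\pi .
\]
The first main theorem of Petersen's paper \cite{Pe}, which goes back to
Cellini \cite{Ce1,Ce3}, is the following.

\begin{thm}\label{thm:cyc}
As polynomials in $x$ and $y$, $\varphi(x)\varphi(y)=\varphi(xy)$.
\end{thm}

Comparing coefficients shows that the coefficients of $\varphi$ are
orthogonal idempotents. For $n\ge2$ they span the same space as the $n-1$
sums of permutations with a given cyclic descent number. Indeed, the
polynomials $\binom{x+n-1-i}{n-1}$, $1\le i\le n-1$, are linearly independent,
since their values at $x=1,\ldots,n-1$ form a unitriangular matrix. This
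space is therefore a commutative semisimple algebra, the cyclic Eulerian
descent algebra.

Petersen proves Theorem~\ref{thm:A} with $P$-partitions of zig-zag posets,
and transfers it from $\mathfrak{S}_{n-1}$ to $\mathfrak{S}_n$ to get
Theorem~\ref{thm:cyc}. A shorter known route uses card shuffling. Bayer and
Diaconis \cite{BD} compute the law of a $k$-shuffle by stars and bars, and
show that a $k$-shuffle and an $l$-shuffle compose to a $kl$-shuffle. Fulman
\cite[\S3]{F1} then averages their formula over all cuts and shows that a
final cut absorbs an earlier one. Both routes reach the cyclic theorem through
the ordinary one. Our proof is direct.

The closest earlier work is that of Connes and Consani. The lifts we use
represent morphisms of Goodwillie's epicyclic category, and their relation to
cyclic descents appears in \cite[\S4.3]{CC1}. In \cite[Appendix~A.6]{CC2} a
signed form of Theorem~\ref{thm:A} is proved by encoding such morphisms as
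words and showing that composition is a bijection. Thus the case $a=h(0)=0$
of Lemma~\ref{lem:factor} is in substance theirs, and Lemma~\ref{lem:count}
is a form of the usual stars and bars count. What we add is a proof of the
factorization that needs no encoding and allows any base point, and the
deduction from it of Theorem~\ref{thm:cyc} and of the three theorems below.

\subsection{The hyperoctahedral group}
Let $\mathfrak{B}_n$ be the group of permutations $\pi$ of
$\pm[n]=\{-n,\ldots,0,\ldots,n\}$ satisfying $\pi(-i)=-\pi(i)$. Here
$\des(\pi)$ counts the indices $0\le i<n$ with $\pi(i)>\pi(i+1)$. The
\emph{augmented descent number} $\ades(\pi)$ is $\des(\pi)+1$ if $\pi(n)>0$,
and $\des(\pi)$ otherwise. Put
\[
\phi_B(x)=\sum_{\pi\in\mathfrak{B}_n}\binom{x+n-\des(\pi)}{n}\pi,
\qquad
\psi(x)=\sum_{\pi\in\mathfrak{B}_n}\binom{x+n-\ades(\pi)}{n}\pi .
\]
There are three product rules, each an identity of polynomials with
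coefficients in $\mathbb{Q}[\mathfrak{B}_n]$. The last two are the remaining
main theorems of \cite{Pe}.

\begin{thm}[Chow \cite{Ch}; see also \cite{BB}]\label{thm:B}
$\phi_B(x)\phi_B(y)=\phi_B(2xy+x+y)$.
\end{thm}

\begin{thm}\label{thm:aug}
$\psi(x)\psi(y)=\psi(2xy)$.
\end{thm}

\begin{thm}\label{thm:mixed}
$\psi(x)\phi_B(y)=\phi_B(y)\psi(x)=\psi(2xy+x)$.
\end{thm}

As before, the coefficients of $\psi(x/2)$ are orthogonal idempotents, and
they span the same space as the sums of signed permutations with a given
augmented descent number. Theorem~\ref{thm:mixed} makes this algebra an ideal
in the algebra spanned by the coefficients of $\psi$ and $\phi_B$ together.

Cellini \cite{Ce1,Ce2} obtained equivalent rules from the affine Weyl group.
The proofs in \cite{Pe} use augmented $P$-partitions and a modified
lexicographic order, and Moynihan \cite{Mo} develops this method with barred
posets. Fulman \cite[\S3]{F2} and Mahajan \cite{Ma} describe the same elements
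through signed shuffles, defined separately for odd and even numbers of
packets. In each approach the product is analyzed afresh in type B.

Here that step disappears. We prove one factorization lemma for unsigned
permutations, and its uniqueness assertion gives all three type B rules at
once. Parity enters only in the evaluation of a floor function. The complete
proofs occupy Sections~\ref{sec:cyc} and~\ref{sec:aug} and use no outside
results. Since all five theorems are polynomial identities, it is enough to
verify them at pairs of positive integers.

\section{The cyclic descent algebra}\label{sec:cyc}

\subsection{Definitions}
Fix a set $R$ of $N\ge2$ consecutive integers. We regard a permutation $\pi$
of $R$ as a permutation of $\Z/N\Z$, so that $\pi(i)\in R$ is defined for
every integer $i$. Let $\cdes(\pi)$ be the number of $i\in R$ with
$\pi(i)>\pi(i+1)$. It lies between $1$ and $N-1$, and for $R=[n]$ it is the
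number defined in the introduction.

\begin{defn}
Let $k$ be a positive integer. A \emph{lift of $\pi$ of degree $k$} is a
strictly increasing map $f\colon\Z\to\Z$ such that, for all $i$,
\[
f(i)\equiv\pi(i)\pmod N \qquad\text{and}\qquad f(i+N)=f(i)+kN .
\]
We write $\bar f=\pi$, and $L_k$ for the set of degree $k$ lifts of all
permutations of $R$.
\end{defn}

If $f\in L_k$ and $g\in L_l$, then the composite $fg$ lies in $L_{kl}$ and
$\overline{fg}=\bar f\bar g$. We need to count lifts and to factor them. The
\emph{gaps} of a lift $f$ are the numbers
$c_i=\lfloor (f(i+1)-f(i))/N\rfloor$, which have period $N$ in $i$.

\begin{lem}\label{lem:count}
Let $b\equiv\pi(a)\pmod N$. The map $f\mapsto(c_0,\ldots,c_{N-1})$ is a
bijection from the degree $k$ lifts of $\pi$ with $f(a)=b$ to the $N$-tuples
of nonnegative integers with sum $k-\cdes(\pi)$. Hence the number of these
lifts is
\[
\binom{k+N-1-\cdes(\pi)}{N-1}.
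\]
\end{lem}

\begin{proof}
Let $d_i$ be $\pi(i+1)-\pi(i)$, increased by $N$ if it is negative. Then
$0<d_i<N$, and telescoping gives $d_0+\cdots+d_{N-1}=N\cdes(\pi)$. A map with
$f(a)=b$ is strictly increasing and congruent to $\pi$ exactly when its steps
have the form
\[
f(i+1)-f(i)=d_i+Nc_i
\]
with integers $c_i\ge0$. It has degree $k$ exactly when the steps have period
$N$ and $N$ consecutive steps add up to $kN$, that is, when the $c_i$ have
period $N$ and $c_0+\cdots+c_{N-1}=k-\cdes(\pi)$. (If this is negative there
are no lifts, and the binomial coefficient is $0$ because its upper entry lies
in $[0,N-2]$.)
\end{proof}

\begin{lem}\label{lem:factor}
For each $h\in L_{kl}$ and each integer $a$, exactly one pair
$(f,g)\in L_k\times L_l$ satisfies $h=fg$ and $g(0)=a$.
\end{lem}

\begin{proof}
The set $S=h(\Z)+kN\Z$ consists of $N$ residue classes modulo $kN$, namely
those of $h(0),\ldots,h(N-1)$, and these are distinct modulo $N$. Given such a
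pair $(f,g)$, the image of $f$ also consists of $N$ classes modulo $kN$, and
it contains $h(\Z)$. So it equals $S$. This forces $f$ to be the increasing
bijection $\Z\to S$ with $f(a)=h(0)$, and forces $g=f^{-1}h$.

Conversely, define $f$ and $g$ in this way. The interval $(f(i),f(i)+kN]$
contains $N$ points of $S$, one in each class modulo $N$, and the last is its
right endpoint. Thus $f\in L_k$. The map $g$ is strictly increasing with
$g(0)=a$, and
\[
f(g(i+N))=h(i)+klN=f(g(i)+lN)
\]
shows that $g(i+N)=g(i)+lN$. Finally, $g$ permutes the residues modulo $N$
because $f$ and $fg$ do. Thus $g\in L_l$.
\end{proof}

For example, take $N=5$, $k=2$, $l=3$, $a=0$, and let $h$ have the values
$0,7,11,19,23,30$ at $0,\ldots,5$. Then $S=\{0,1,3,7,9\}+10\Z$. The
corresponding values of $f$ are $0,1,3,7,9,10$, and those of $g$ are
$0,3,6,9,12,15$.

\subsection{Proofs for the symmetric group}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
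Take $R=\{0,1,\ldots,n\}$ and let $\mathfrak{S}_n$ fix $0$. Computed on $R$,
$\cdes(\pi)=\des(\pi)+1$. By Lemma~\ref{lem:count}, $\phi(k)$ is the sum of
$\bar f$ over the $f\in L_k$ that fix $0$. By Lemma~\ref{lem:factor} with
$a=0$, each $h\in L_{kl}$ fixing $0$ is uniquely a product of an $f\in L_k$
and a $g\in L_l$ fixing $0$. Hence $\phi(k)\phi(l)=\phi(kl)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
For $n=1$ we have $\varphi=1$. Otherwise take $R=[n]$. For every integer $a$,
Lemma~\ref{lem:count} with $b=\pi(a)$ gives
\[
n\varphi(k)=\sum_{f\in L_k,\ f(a)\in[n]}\bar f .
\]
Expand $n\varphi(l)$ using $a=0$, and in the term $\bar g$ expand
$n\varphi(k)$ using $a=g(0)$. This yields
\[
n^2\varphi(k)\varphi(l)
=\sum_{\substack{g\in L_l\\ g(0)\in[n]}}\
 \sum_{\substack{f\in L_k\\ f(g(0))\in[n]}}\overline{fg}
=n\sum_{\substack{h\in L_{kl}\\ h(0)\in[n]}}\bar h
=n^2\varphi(kl),
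\]
since by Lemma~\ref{lem:factor} each $h$ occurs once for each of the $n$
values of $g(0)$.
\end{proof}

\section{The augmented descent algebra}\label{sec:aug}

\subsection{Definitions and an observation}
Now take $R=\pm[n]$, so that $N=2n+1$. For a lift $f$, put $f^*(i)=-f(-i)$.
This is a lift of the same degree, and $(fg)^*=f^*g^*$. Call $f$ \emph{odd} if
$f^*=f$. (In the same way, odd periodic bijections of $\Z$ give the standard
model of the affine Weyl group of type C \cite[\S8.4]{BjBr}.) An odd lift has
$f(0)=0$ and $\bar f\in\mathfrak{B}_n$. Define
\[
X_m=\sum_{f\in L_m,\ f^*=f}\bar f\ \in\ \mathbb{Q}[\mathfrak{B}_n].
\]

For $\pi\in\mathfrak{B}_n$, let $\varepsilon=\ades(\pi)-\des(\pi)\in\{0,1\}$.
Computed on $R$,
\begin{equation}\label{eq:fold}
\cdes(\pi)=2\des(\pi)+\varepsilon .
\end{equation}
Indeed, for $0\le i<n$ the positions $i$ and $-1-i$ are both cyclic descents
or neither is, and the remaining position $n$ compares $\pi(n)$ with
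$-\pi(n)$.

\begin{lem}\label{lem:odd}
For $k\ge1$ we have $X_{2k}=\psi(k)$ and $X_{2k+1}=\phi_B(k)$.
\end{lem}

\begin{proof}
Let $f$ be a degree $m$ lift of $\pi\in\mathfrak{B}_n$ with $f(0)=0$. Then so
is $f^*$, and $f^*(i+1)-f^*(i)=f(-i)-f(-i-1)$. Thus $*$ reverses the gap
sequence $(c_0,\ldots,c_{2n})$. By Lemma~\ref{lem:count}, the odd lifts of
$\pi$ correspond to the palindromic sequences with sum $r=m-\cdes(\pi)$. Such
a sequence is determined by $c_0,\ldots,c_{n-1}\ge0$, subject only to
$c_0+\cdots+c_{n-1}\le r/2$. The coefficient of $\pi$ in $X_m$ is therefore
\[
\binom{\lfloor r/2\rfloor+n}{n}.
\]
(As $r>-2n$, this is also correct for negative $r$.) By \eqref{eq:fold},
$\lfloor r/2\rfloor$ equals $k-\ades(\pi)$ when $m=2k$, and $k-\des(\pi)$ when
$m=2k+1$.
\end{proof}

\subsection{Proofs for the hyperoctahedral group}

\begin{proof}[Proof of Theorems~\ref{thm:B}, \ref{thm:aug}
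and~\ref{thm:mixed}]
A product of odd lifts is odd. Conversely, let $h\in L_{kl}$ be odd, and let
$h=fg$ be its factorization from Lemma~\ref{lem:factor} with $g(0)=0$. Then
$h=f^*g^*$ is another such factorization, so $f^*=f$ and $g^*=g$. Since all
odd lifts fix $0$, it follows that $h$ is uniquely a product of odd lifts of
degrees $k$ and $l$. Hence
\[
X_kX_l=X_{kl}\qquad\text{for all }k,l\ge1 .
\]
By Lemma~\ref{lem:odd}, the three theorems are the cases in which both
indices are odd, both are even, and one is of each parity.
\end{proof}

\section{Remarks on $q$-analogs}

The same bijection gives the type A $q$-analog \cite[Theorem~4.1]{Pe}. Put
$\comaj(\pi)=\sum_{i\in\Des(\pi)}(n-i)$ and
\[
\phi(q;k)=\sum_{\pi\in\mathfrak{S}_n}q^{\comaj(\pi)}
\binom{k+n-1-\des(\pi)}{n}_{\!q}\,\pi .
\]

\begin{thm}
For positive integers $k$ and $l$, $\phi(q;k)\phi(q^k;l)=\phi(q;kl)$.
\end{thm}

\begin{proof}
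In the proof of Theorem~\ref{thm:A}, give a lift fixing $0$ the weight
$w(f)=\sum_{i\in[n]}\lfloor f(i)/N\rfloor$. The $i$th summand is
$c_0+\cdots+c_{i-1}$ plus the number of descents of $\bar f$ smaller than $i$.
The descents contribute $\comaj(\bar f)$ in all. For fixed $\bar f$, the
partial sums of the gaps range over the weakly increasing $n$-tuples in
$[0,k-1-\des(\bar f)]$, whose generating function is the $q$-binomial
coefficient above. So $\phi(q;k)=\sum_f q^{w(f)}\bar f$. Since
$f(g(i))=f(\bar g(i))+kN\lfloor g(i)/N\rfloor$ and $\bar g$ permutes $[n]$, we
have $w(fg)=w(f)+k\,w(g)$, and the identity follows.
\end{proof}

This argument does not extend to type B, where $\bar g$ need not preserve
$[n]$. In fact the type B $q$-analogs, Theorems~4.2--4.4 of the arXiv version
of \cite{Pe}, fail as stated. For $\mathfrak{B}_1=\{1,s\}$ and
$[k]_q=1+q+\cdots+q^{k-1}$, the definitions there give
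\[
\phi_B(q;k)=[k+1]_q+q[k]_q\,s,\qquad \psi(q;k)=[k]_q(1+qs).
\]
At $x=y=1$ those theorems would equate
\[
\phi_B(q;1)\phi_B(q^3;1),\qquad \psi(q;1)\psi(q^2;1),\qquad
\psi(q;1)\phi_B(q^2;1)
\]
with $\phi_B(q;4)$, $\psi(q;2)$ and $\psi(q;3)$. But the coefficients of the
identity in these products are $1+q+q^3+2q^4$, $1+q^3$ and $1+q^2+q^3$, rather
than $[5]_q$, $[2]_q$ and $[3]_q$. Theorems~\ref{thm:B}--\ref{thm:mixed} are
not affected.

\section{Future work}

Like \cite{Pe}, we have treated only the symmetric and hyperoctahedral groups,
whereas Cellini's construction applies to every Weyl group. It would be
interesting to know whether an equally short argument covers type D, and
whether some other weight on odd lifts gives a useful one-parameter
$q$-analog of $X_kX_l=X_{kl}$.

\end{document}
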